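\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\DeclareMathOperator{\lcs}{lcs}

\begin{document}

\title[Generators with Poisson return times]{Existence and Non-existence of Generators with Poisson Return Times for Ergodic Systems}
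\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The law of the visits of an orbit to a long cylinder depends on the partition used to code the system. We ask whether an ergodic system of finite entropy always has a finite generator for which this is the Poisson law. The answer is negative. There are K-automorphisms of every positive finite entropy such that no finite generator, for them or for any Kakutani equivalent system, has exponential hitting times. For a generic measure preserving transformation, no nontrivial finite partition has them. We also give a necessary and sufficient condition. A finite Poisson generator exists if and only if there is a finite generator whose typical cylinders $B$ recur and equidistribute on the time scale $\mu(B)^{-1+o(1)}$. No mixing is required, and it is enough to refine such a generator by two sets of arbitrarily small measure. Our construction provides Poisson generators for all irrational rotations and all aperiodic primitive substitution systems.
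\end{abstract}

\maketitle

\section{Introduction}

A long cylinder $B$ is the simplest rare event in a stationary process. An orbit visits it once every $1/\mu(B)$ steps on average, and one wants to know how the visits are distributed on this time scale. Under mixing assumptions, the visits to a typical cylinder are asymptotically Poisson and the hitting time is asymptotically exponential. See, for example, \cite{P91,GS97}, and \cite{AS11} for hitting times in all $\alpha$-mixing processes.

These theorems concern a system together with a partition, and the choice of partition matters. Downarowicz and Lacroix \cite{DL11} proved that, in positive entropy, the visits to typical cylinders can deviate from the exponential law only towards clustering. With L\'eandri \cite{DLL10} they proved that, in every aperiodic ergodic system, a Baire typical partition shows extreme clustering along a set of lengths of upper density one (see also \cite{GK09}). So even a Bernoulli shift loses the Poisson law when it is badly coded. In the other direction, Grzegorek and Kupsa \cite{GK12} constructed a zero entropy process with exponential hitting times, so neither positive entropy nor $\alpha$-mixing is necessary.

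These results leave open whether the failure of the exponential law is always due to the partition.

\begin{quote}
\emph{Does every ergodic system of finite entropy have a finite generator whose long cylinders obey the exponential law, or the Poisson law? If not, which systems do?}
\end{quote}

For the central limit theorem the analogous question has a positive answer, since every aperiodic system carries an observable that satisfies it \cite{BD87}. For hitting times we know of no earlier example of a system without such a generator, and of no general existence criterion. Shields \cite{S93} constructed processes with abnormally long waiting times, which are incompatible with the exponential law \cite{GHKR}, but that is again a statement about one partition.

In this paper we answer the first question negatively. Theorem~\ref{thm:generic} shows that, for a generic transformation, \emph{every} nontrivial finite partition has extreme clustering. Theorem~\ref{thm:feldman} gives an obstruction that survives extensions and inducing. It produces K-automorphisms of any positive finite entropy all of whose finite generators cluster. The construction uses the patterns of Feldman \cite{F76}, with very long repetitions.

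We answer the second question for the Poisson law in Theorem~\ref{thm:main}. A Poisson generator exists exactly when some generator satisfies a law of large numbers for its cylinders, and has no early returns, with a tolerance of $\mu(B)^{-o(1)}$ in the time scale. Irrational rotations have natural codings that are far from Poisson \cite{CF96}. Nevertheless, each of them has a Poisson generator (Corollary~\ref{cor:rotations}).

The positive result rests on the fact that independent thinning turns equidistributed visits into Poisson visits. Thinning also underlies the proof in \cite{DL11}. Our difficulty is that the noise must be a function of the system, and that one function has to serve for all cylinder lengths. We obtain it by labelling long cylinders at random on a sequence of scales. The labellings are controlled by a second moment estimate in the spirit of the leftover hash lemma \cite{ILL89}. To reach the Poisson limit we factorise the Laplace functional by separating one rare event at a time from its whole future, with short returns estimated apart. This technique is used in \cite{FFM18} and is close to the Chen--Stein method \cite{AGG89}.

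Our positive results give convergence in probability over the choice of the cylinder, which is the sense used in \cite{DL11}. We do not prove almost sure convergence along the cylinders around a point, which \cite{GK12} obtains for its example. Our negative results exclude both kinds of convergence.

\section{The setting and statement of results}

Let $(X,\mathcal B,\mu,T)$ be an invertible ergodic measure preserving system on a non-atomic standard probability space, and let $h$ be its entropy. Logarithms are natural and null sets are ignored. Partitions are finite unless we say otherwise, and a partition is \emph{nontrivial} if it has at least two atoms.

For a partition $\cP$, let $\cP_n=\bigvee_{t=0}^{n-1}T^{-t}\cP$ and let $\cP_n(x)$ be the atom containing $x$. We identify the atoms of $\cP_n$ with words of length $n$. If $\cP$ is a generator, then $\max_{B\in\cP_n}\mu(B)\to0$. The hitting and return times are
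\[
\tau_B(x)=\min\{t\ge1:T^tx\in B\},\qquad R_n(x)=\tau_{\cP_n(x)}(x).
\]

\subsection{Point processes of visits to cylinders}

To a set $B$ of positive measure we associate the point process
\[
N_B=\sum_{t\ge1}(\I_B\circ T^t)\,\delta_{t\mu(B)}
\]
on $[0,\infty)$, defined on the probability space $(X,\mu)$. A \emph{test function} is a continuous $f:[0,\infty)\to[0,\infty)$ with compact support. For such $f$ put
\[
\Delta_f(B)=\left|\int e^{-N_B(f)}d\mu-\exp\Big(-\int_0^\infty(1-e^{-f(t)})\,dt\Big)\right|,
\qquad
\Delta_f(\cP_n)=\sum_{B\in\cP_n}\mu(B)\Delta_f(B).
\]

\begin{definition}
The partition $\cP$ is \emph{Poisson} if $\Delta_f(\cP_n)\to0$ for every test function $f$.
\end{definition}

Laplace functionals determine convergence in law \cite{K86}. So the definition says that the law of $N_{\cP_n(x)}$ converges to that of the standard Poisson process, in probability with respect to $x$. In particular $\mu(B)\tau_B$ is then asymptotically exponential for most $B\in\cP_n$. Since $\int N_B([0,K])\,d\mu\le K$, it is enough to check the definition on a fixed countable family $f_1,f_2,\ldots$ that is uniformly dense among the test functions supported in each interval $[0,K]$, $K\in\N$.

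The opposite behaviour is that normalised hitting times tend to infinity.

\begin{definition}
A finite or countable partition $\cP$ \emph{clusters along} an infinite set $\cN\subset\N$ if, for every $K>0$,
\[
\lim_{n\to\infty,\ n\in\cN}\ \sum_{B\in\cP_n}\mu(B)\,\mu\big(\tau_B\le K/\mu(B)\big)=0.
\]
\end{definition}

A partition that clusters along some $\cN$ cannot satisfy the exponential law for hitting times.

\subsection{Regular partitions and Poisson generators}

For an integrable $g$, an integer $L\ge1$ and a real $\lambda>0$, define
\[
d_L(g)=\Big\|\frac1L\sum_{t=0}^{L-1}g\circ T^t-\int g\,d\mu\Big\|_{L^1(\mu)},
\qquad
D_\lambda(g)=\sup_{L\ge\lambda}d_L(g).
\]
For a set $B$ we write $d_L(B)$ and $D_\lambda(B)$ in place of $d_L(\I_B)$ and $D_\lambda(\I_B)$. Both quantities are seminorms in $g$, and $D_\lambda$ decreases with $\lambda$. Cutting a long time interval into intervals of length $L$ gives
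\begin{equation}\label{eq:disc}
D_\lambda(B)\le2\mu(B),\qquad D_\lambda(B)\le d_L(B)+2(L/\lambda)\mu(B).
\end{equation}

Our two conditions concern return times and equidistribution.

\begin{condition}[RT]
For every $\gamma>0$, we have $\mu\{x:R_n(x)<\mu(\cP_n(x))^{-1+\gamma}\}\to0$ as $n\to\infty$.
\end{condition}

\begin{condition}[EQ]
For every $\gamma>0$, we have $\sum_{B\in\cP_n}D_{\mu(B)^{-1-\gamma}}(B)\to0$ as $n\to\infty$.
\end{condition}

We call $\cP$ \emph{regular} if RT and EQ hold. We call it \emph{regular along} $\cN$ if they hold with $n$ restricted to $\cN$.

\begin{remark}
For a generator, the Shannon--McMillan--Breiman theorem and the Ornstein--Weiss theorem \cite{OW93} state that, for almost every $x$,
\begin{equation}\label{eq:SMB}
-\tfrac1n\log\mu(\cP_n(x))\to h,\qquad \tfrac1n\log R_n(x)\to h.
\end{equation}
So RT is automatic when $h>0$. In that case EQ says that, for every $\gamma>0$, the empirical distribution of $n$-blocks in a sample of length $e^{(h+\gamma)n}$ is close in variation to the true one with high probability. This property was studied by Marton and Shields \cite{MS94}.
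\end{remark}

\begin{theorem}\label{thm:main}
The system has a finite Poisson generator if and only if it has a finite regular generator. More precisely, let $\cP$ be a finite generator.
\begin{enumerate}
\item[(a)] If $\cP$ is Poisson, then it is regular.
\item[(b)] If $\cP$ is regular and $\varepsilon>0$, there are sets $E_1,E_2$ of measure less than $\varepsilon$ such that $\cP\vee\{E_1,E_1^c\}\vee\{E_2,E_2^c\}$ is Poisson.
\item[(c)] If $h=0$, the conclusion of \textup{(b)} holds under the following weaker assumption. The partition $\cP$ is regular along $\bigcup_{m\in\cM}[m/2,2m]$ for some infinite $\cM\subset\N$, and
\begin{equation}\label{eq:weak}
\sum_{B\in\cP_n}D_{e^{\gamma n}}(B)\to0\quad\text{as $n\to\infty$, for every }\gamma>0.
\end{equation}
\end{enumerate}
\end{theorem}

When $h=0$, condition EQ implies \eqref{eq:weak} by \eqref{eq:SMB}. Part (c) is needed for rotations by Liouville numbers.

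\begin{corollary}\label{cor:rotations}
Every irrational rotation of the circle, and every aperiodic primitive substitution system, has a finite Poisson generator.
\end{corollary}

\subsection{Systems without Poisson generators}

We give the group $\mathrm{Aut}(X,\mu)$ of invertible measure preserving transformations its weak topology.

\begin{theorem}\label{thm:generic}
For every $T$ in a residual subset of $\mathrm{Aut}(X,\mu)$ there is a set $\cN$ of upper density one along which every nontrivial finite or countable partition of finite entropy clusters.
\end{theorem}

A system of positive entropy has independent partitions, by Sinai's theorem. So in positive entropy an obstruction can only concern some partitions, such as the generators.

\begin{definition}
A system $(Y,\nu,S)$ is a \emph{time-changed factor} of $T$ if there are a measurable $\Phi:X\to Y$ with $\Phi_*\mu\ll\nu$ and an integrable $c:X\to\{0,1,2,\ldots\}$ such that $\Phi(Tx)=S^{c(x)}\Phi(x)$ almost everywhere.
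\end{definition}

\begin{theorem}\label{thm:feldman}
There are an ergodic system $S$ of zero entropy and a set $\cN$ of upper density one with the following property. If $S$ is a time-changed factor of $T$, then every finite or countable generator of $T$ with finite entropy clusters along $\cN$.
\end{theorem}

Recall that two systems are Kakutani equivalent if they have isomorphic first return maps to sets of positive measure.

\begin{corollary}\label{cor:K}
For every $h\in(0,\infty)$ there is a K-automorphism of entropy $h$ such that no system Kakutani equivalent to it has a generator of finite entropy with exponential hitting times. There is also a mixing system of zero entropy with this property.
\end{corollary}

\section{Applications to dynamical systems}

\subsection{Rotations and substitutions}

\begin{proof}[Proof of Corollary~\ref{cor:rotations}]
Let $Tx=x+\alpha$, and let $\cP$ be the generator formed by the two half-open arcs with endpoints $0$ and $-\alpha$. The atoms of $\cP_n$ are the arcs cut out by $0,-\alpha,\ldots,-n\alpha$. Let $a_j$ be the partial quotients of $\alpha$, let $q_j$ be the denominators of its convergents, and put $\eta_j=\|q_j\alpha\|$. Write $n=bq_j+q_{j-1}+s$ with $1\le b\le a_{j+1}$ and $0\le s<q_j$. By the three distance theorem \cite{AB98}, $n+1-q_j$ of the arcs have length $\eta_j$. The other $q_j$ arcs have length $\eta_{j-1}-b\eta_j$ or $\eta_{j-1}-(b-1)\eta_j$.

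The return time to an arc of length at most $\eta_{i-1}$ is at least $q_i$. Hence $\mu(B)R_n\ge q_{j+1}\eta_j>1/2$ on arcs $B$ of the first kind, and $R_n\ge q_j$ on arcs of the second kind. The arcs of the second kind that are shorter than $\varepsilon/q_j$ have total measure at most $\varepsilon$. This proves RT.

If $B=[u,u+\ell)$, then $\I_B(x)-\ell=\{x-u-\ell\}-\{x-u\}$, where braces denote fractional part. Let $\psi$ be a translate of $x\mapsto\{x\}$. The Birkhoff sums of $\psi\circ T-\psi$ are bounded by $1$. Those of $\psi\circ T^{q_i}-\psi$ are differences of two Birkhoff sums of $\psi$ of length $q_i$, so they are bounded by $4$ by the Denjoy--Koksma inequality.

The length of any $B\in\cP_n$ is congruent to $d\alpha$ with $|d|\le n$. By telescoping, $d_L(B)\le n/L$, which gives \eqref{eq:weak}. If $2q_k\le n\le8q_k$, then $j\ge k$ and $b\le8$. The length of $B$ is then congruent to a sum of at most nine numbers $\pm q_i\alpha$, so $d_L(B)\le36/L$. This gives EQ along these lengths, and Theorem~\ref{thm:main}(c) applies with $\cM=\{4q_k\}$.

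Now let $\zeta$ be an aperiodic primitive substitution and $\cP$ the time zero partition. The gaps between occurrences of a word of length $n$ lie between $n/C$ and $Cn$, for a constant $C$ \cite{DHS99}. So $\mu(B)$ and $1/R_n$ are both comparable to $1/n$, and RT holds.

Choose $k$ so that all the words $\zeta^k(a)$ have length at least $n$ and $O(n)$. Up to $O(n)$ letters, a word of length $L$ in the subshift is $\zeta^k(v)$, for a word $v$ in the subshift with $|v|\asymp L/n$. Up to an error $O(n/L)$ in variation, its empirical distribution of $n$-blocks is determined by the frequencies of the $2$-blocks in $v$. The dependence is Lipschitz, uniformly in $n$. By unique ergodicity these frequencies converge uniformly as $L/n\to\infty$. Hence $\sum_{B\in\cP_n}d_L(B)\to0$ for $L=\lceil n^{1+\gamma/2}\rceil$, and EQ follows from \eqref{eq:disc}.
\end{proof}

\subsection{A criterion for clustering}

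Both negative results use the following lemma, in which $H_\mu(\cP)$ is the entropy of $\cP$.

\begin{lemma}\label{lem:criterion}
Let $\cP$ be a finite or countable partition and let $L>K>0$. Let $\Gamma\subset X$ and $\Pi\subset X\times X$ be measurable. Assume that $(x,y)\in\Pi$ whenever $x\in\Gamma$ and $T^ty\in\Gamma\cap\cP_n(x)$ for some $1\le t\le L$. Then
\[
\sum_{B\in\cP_n}\mu(B)\,\mu\big(\tau_B\le K/\mu(B)\big)\le(\mu\times\mu)(\Pi)+(K+1)\mu(\Gamma^c)+\frac{nH_\mu(\cP)}{\log(L/K)}.
\]
\end{lemma}

\begin{proof}
The left side is the measure of the pairs $(x,y)$ such that $y$ hits $B=\cP_n(x)$ by time $K/\mu(B)$. By Markov's inequality, the pairs with $\mu(B)<K/L$ contribute at most the last term. Those with $x\notin\Gamma$ contribute at most $\mu(\Gamma^c)$. Those for which $y$ hits $B\setminus\Gamma$ by time $K/\mu(B)$ contribute at most
\[
\sum_B\mu(B)\,\frac K{\mu(B)}\,\mu(B\setminus\Gamma)=K\mu(\Gamma^c).
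\]
All the remaining pairs belong to $\Pi$.
\end{proof}

\subsection{Generic transformations}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix a sequence $E_1,E_2,\ldots$ that is dense in the measure algebra, with $\sigma_i:=\mu(E_i)(1-\mu(E_i))>0$. Let $\rho^i_n(x,y)$ be the proportion of times $0\le t<n$ at which $\I_{E_i}(T^tx)\ne\I_{E_i}(T^ty)$, and put
\[
\Pi^i_n=\{(x,y):\rho^i_n(x,T^ty)\le\sigma_i\text{ for some }1\le t\le e^{n^2}\}.
\]
Let $\mathcal O_k$ be the set of $T$ for which there is $N\ge k$ such that $(\mu\times\mu)(\Pi^i_n)<1/k$ for all $i\le k$ and all $n\in[N,N^2]$. Each of these measures depends continuously on $T$, so $\mathcal O_k$ is open.

We show that $\mathcal O_k$ is dense. Every neighbourhood of a transformation $T_0$ contains all $T$ for which $\cQ\vee T^{-1}\cQ$ and $\cQ\vee T_0^{-1}\cQ$ have close enough distributions, for some finite partition $\cQ$. We may assume that $E_1,\ldots,E_k$ are unions of atoms of $\cQ$.

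Concatenate $M$ independent words of length $\ell$, each distributed as the $\cQ$-name of length $\ell$ under $T_0$. Repeat the result periodically and apply a uniformly random shift. The stationary process obtained has the same one-dimensional distribution as $(T_0,\cQ)$, and its two-dimensional distribution differs by $O(1/\ell)$. After taking a product with the identity of an interval, we can realise it as the process $(T,\cQ)$ for some $T\in\mathrm{Aut}(X,\mu)$. Fix $\ell$ so large that $T$ lies in the given neighbourhood.

Take two independent periodic words of this kind and a fixed relative shift. The proportion of disagreements of their $E_i$-names over a period has mean $2\sigma_i$. It is a function of $2M$ independent words, and changing one word changes it by at most $1/M$. By McDiarmid's inequality it is at most $3\sigma_i/2$ with probability at most $e^{-M\sigma_i^2/4}$. There are only $M\ell$ relative shifts. Hence $(\mu\times\mu)(\Pi_n^i)\le M\ell e^{-M\sigma_i^2/4}$ for all $n\ge4M\ell$, and $T\in\mathcal O_k$ when $M$ is large.

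Let $T\in\bigcap_k\mathcal O_k$, with corresponding integers $N_k$, and put $\cN=\bigcup_k[N_k,N_k^2]$. This set has upper density one, and $(\mu\times\mu)(\Pi_n^i)\to0$ along $\cN$ for each $i$. Let $E$ be an atom of a nontrivial partition $\cP$ of finite entropy, and put $\sigma=\mu(E)(1-\mu(E))$. Given $\delta>0$, choose $i$ with $\mu(E\triangle E_i)<\delta$ and $\sigma_i>\sigma/2$.

Let $\Gamma$ be the set of points that visit $E\triangle E_i$ at most $\sigma_in/2$ times during $[0,n)$. Then $\mu(\Gamma^c)\le4\delta/\sigma$. Two points of $\Gamma$ in the same atom of $\cP_n$ satisfy $\rho_n^i\le\sigma_i$. So Lemma~\ref{lem:criterion} applies with $\Pi=\Pi^i_n$ and $L=e^{n^2}$. It bounds the upper limit along $\cN$ by $4(K+1)\delta/\sigma$, and $\delta$ is arbitrary.
\end{proof}

\subsection{K-automorphisms}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Let $S$ be as in Theorem~\ref{thm:feldman}, and let $T_A$ denote the first return map to $A$. If $S$ is a time-changed factor of $T$, then it is one of $T_A$. Indeed, we may restrict $\Phi$ and sum $c$ over each excursion; the sum is integrable by Kac's formula. Conversely, suppose that $S$ is a time-changed factor of $T_A$. Extend $c$ by zero outside $A$, and let $\Phi(x)$ be the value of $\Phi$ at the first point of $x,Tx,\ldots$ in $A$. This makes $S$ a time-changed factor of $T$. The property is therefore invariant under Kakutani equivalence.

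Let $\Theta$ be a Bernoulli shift of entropy $h$ on a finite alphabet, and let $c(z)$ be the indicator that $z_0$ is a given letter. The skew product $T(z,y)=(\Theta z,S^{c(z)}y)$ is a K-automorphism because $S$ is ergodic \cite{M74} (see also \cite{F76}). Its entropy is $h$ by the Abramov--Rokhlin formula, and $S$ is a time-changed factor of it.

Finally, every ergodic aperiodic transformation has a mixing first return map \cite{FO73}. For $S$, this map has zero entropy by Abramov's formula.
\end{proof}

\section{Convergence of the point processes of visits}

In this section we prove Theorem~\ref{thm:main}. The main step is Proposition~\ref{prop:labels}. It says that a random labelling of the $m$-cylinders preserves equidistribution at all lengths $n\ge N$, where $N$ does not depend on $m$. Proposition~\ref{prop:thinning} then adds independent noise to obtain the Poisson law, and an induction replaces the noise by labellings.

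\subsection{Necessity of the conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $B=\cP_n(x)$. All limits are in probability with respect to $x$. Fix $K>0$ and put $L=\lfloor K/\mu(B)\rfloor$. The variable $N_B([0,K])$ has mean $L\mu(B)$ and converges in law to a Poisson variable $\xi$ of mean $K$. Therefore
\[
\frac{d_L(B)}{\mu(B)}=2\int\Big(1-\frac{N_B([0,K])}{L\mu(B)}\Big)_+d\mu\longrightarrow\E\Big|\frac\xi K-1\Big|\le K^{-1/2}.
\]
Since $K$ is arbitrarily large and $\mu(B)\to0$, condition EQ follows from \eqref{eq:disc}.

For RT, let $\ell=\lceil\mu(B)^{-1+\gamma}\rceil$, where we may assume $\gamma<1$. Decomposing according to the last visit to $B$, as in \cite{HLV05}, gives
\[
\mu(\tau_B\le L)=\sum_{j=0}^{L-1}\mu(B\cap\{\tau_B>j\})\le\ell\mu(B)+K\mu(\tau_B>\ell\mid B).
\]
The left side tends to $1-e^{-K}$, and $\ell\mu(B)\to0$. Letting $K\to0$ shows that $\mu(\tau_B>\ell\mid B)\to1$.
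\end{proof}

\subsection{Random labellings of cylinders}

From now on $\cP$ satisfies the assumption of (b) or of (c). In case (b) we put $\cM=\N$. Let $H(p)=-p\log p-(1-p)\log(1-p)$. Fix $p\in(0,1/2)$ and write $H=H(p)$. If $h>0$, assume that $H<h/2$.

Given $m\ge2$, let $(\omega_C)_{C\in\cP_m}$ be independent labels, equal to $1$ with probability $p$ and to $0$ otherwise. In this subsection $\p$ and $\E$ refer to the labels. Put $\omega(x)=\omega_{\cP_m(x)}$ and $\cW=\cP\vee\{\{\omega=0\},\{\omega=1\}\}$. For $\gamma>0$ define
\[
\Sigma_n=\sum_{w\in\cW_n}D_{\lambda(w)}(w),\qquad\lambda(w)=\frac{e^{\gamma n}}{\mu(w)}.
\]

\begin{proposition}\label{prop:labels}
For all $\gamma,\eta>0$ there is $N$ such that, for all sufficiently large $m\in\cM$,
\[
\p\big(\Sigma_n\le\eta\text{ for all }n\ge N\big)\ge1-\eta.
\]
\end{proposition}

We first fix $n$ and $m$ and introduce some terminology. The \emph{inputs} of $x$ are the words $\cP_m(T^ix)$, $0\le i<n$. We call $x$ \emph{simple} if its inputs are distinct. The $i$th input extends $j=i+m-n$ places beyond the word $\cP_n(x)$. This number is positive for the last $r=\min(n,m-1)$ inputs, and then it ranges over $J=\{m-r,\ldots,m-1\}$.

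For $j\in J$, let $v_j(x)$ be the corresponding input, and put $q(x)=(\omega_{v_j(x)})_{j\in J}$. The other inputs are determined by $\cP_n(x)$. So, for a given labelling, the atom $\cW_n(x)$ is specified by the pair $(\cP_n(x),q(x))$.

For $q\in\{0,1\}^J$, let $P(q)$ be its Bernoulli$(p)$ probability. Let $P_{\le j}(q)$ and $P_{>j}(q)$ be the probabilities of its restrictions to the indices $\le j$ and $>j$. Given a small $\theta>0$, call $q$ \emph{typical} if
\[
\big|\log P_{\le j}(q)+H\cdot\#(J\cap[1,j])\big|\le\theta n\quad\text{for all }j.
\]
By Hoeffding's inequality, the atypical strings have total probability $\epsilon_n\le2ne^{-c_0n}$, with $c_0=c_0(p,\theta)>0$. A typical string satisfies
\begin{equation}\label{eq:typical}
P(q)\le e^{-Hr+\theta n},\qquad P_{>j}(q)\le P(q)\,e^{H\min(j,r)+\theta n}.
\end{equation}

Let $j(x,x')$ be the largest $j\in J$ such that $v_j(x)$ is an input of $x'$, or $0$ if there is none. If $x$ is simple, the labels of $v_j(x)$ with $j>j(x,x')$ are independent of each other and of $q(x')$. Hence
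\begin{equation}\label{eq:pair}
\p\big(q(x)=q(x')=q\big)\le P_{>j(x,x')}(q)\;\p\big(q(x')=q\big).
\end{equation}

Finally, for an integer $L$, let $e_y=\frac1L\sum_{t<L}\delta_{T^ty}$. Thus $d_L(E)=\int|e_y(E)-\mu(E)|\,d\mu(y)$.

\begin{lemma}\label{lem:second}
Let $G$ be a measurable set of simple points that meets at most $M$ atoms of $\cP_n$. Let $j_0\ge0$ be an integer. Suppose that, for $\nu=\mu$ and for every $\nu=e_y$,
\begin{equation}\label{eq:link}
\nu\{x\in G\cap\cP_n(x'):v_j(x)\text{ is an input of }x'\}\le\kappa\,e^{-H\min(j,r)}
\end{equation}
for all $x'\in X$ and all $j\in J$ with $j>j_0$. Then
\[
\sum_{w\in\cW_n}d_L(w\cap G)\le\sum_{C\in\cP_{n+j_0}}d_L(C\cap G)+Z,
\]
where $Z\ge0$ is a function of the labels with $\E Z\le3(nM\kappa e^{\theta n})^{1/2}+2\epsilon_n$.
\end{lemma}

\begin{proof}
Fix $y$ and restrict $e_y$ and $\mu$ to $G$. On each $C\in\cP_{n+j_0}$, multiply the heavier of the two measures by a constant so that their masses agree. Call the resulting measures $\alpha$ and $\beta$. The mass removed is $\sum_C|e_y(C\cap G)-\mu(C\cap G)|$. So it is enough to prove the stated bound for $\E\sum_w|\alpha(w)-\beta(w)|$ and then integrate over $y$.

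For $B\in\cP_n$, let $S_{B,q}=(\alpha-\beta)\{x\in B:q(x)=q\}$. The atypical $q$ contribute at most $2\epsilon_n$ to $\E\sum_{B,q}|S_{B,q}|$. For a typical $q$, we have
\[
\E S_{B,q}^2=\iint_{B\times B}\p\big(q(x)=q(x')=q\big)\,d(\alpha-\beta)(x)\,d(\alpha-\beta)(x').
\]
Let $\Psi_q(x,x')$ be the probability in the integrand, computed after replacing the labels of all $v_j(x)$ and $v_j(x')$ with $j>j_0$ by new independent ones. It depends only on $\cP_{n+j_0}(x)$ and $\cP_{n+j_0}(x')$. Its integral against $(\alpha-\beta)\times(\alpha-\beta)$ is therefore zero.

Put $j=\max\{j(x,x'),j(x',x)\}$. If $j\le j_0$, the integrand equals $\Psi_q(x,x')$. If $j>j_0$, then both lie between $0$ and $P(q)P_{>j}(q)$, by \eqref{eq:pair} and because $\Psi_q\le P(q)P_{>j_0}(q)$. By \eqref{eq:typical} they differ by at most $P(q)^2e^{H\min(j,r)+\theta n}$.

By \eqref{eq:link} and symmetry, the pairs with a given $j>j_0$ have mass at most $4\kappa e^{-H\min(j,r)}(\alpha+\beta)(B)$ under $(\alpha+\beta)\times(\alpha+\beta)$. There are at most $n$ values of $j$, so
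\[
\E S_{B,q}^2\le4n\kappa e^{\theta n}P(q)^2\,(\alpha+\beta)(B).
\]
Take square roots and sum over $q$ and $B$. The result follows from $\sum_B((\alpha+\beta)(B))^{1/2}\le(2M)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
Call a nonnegative function $Z$ of the labels \emph{negligible} if $\E Z\le C_1e^{-c_1n}$, with positive constants that do not depend on $n$ or $m$. We shall find $N$ such that, for all large $m\in\cM$ and all $n\ge N$,
\begin{equation}\label{eq:goal}
\Sigma_n\le30\eta+Z_n,\qquad\text{with $Z_n$ negligible}.
\end{equation}
This suffices, because Markov's inequality can then be summed over $n\ge N$, after increasing $N$ and renaming $\eta$. Throughout, $N$ is taken large enough to absorb constant and polynomial factors.

\medskip\noindent\emph{Case 1: $h>0$.} We may assume that $\gamma\le h$. Put $\delta=\gamma/(20h)$ and $j_0=\lceil\delta n\rceil$. Choose $\theta\le h\delta/24$ such that $(h+\theta)(1+\theta)(1+2\delta)\le h+\gamma/4$. Let $G_0$ be the set of $x$ such that, for all $k\ge N$,
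\[
e^{-(h+\theta)k}\le\mu(\cP_k(x))\le e^{-(h-\theta)k},\qquad R_k(x)\ge e^{(h-\theta)k}.
\]
By \eqref{eq:SMB} and EQ, we can choose $N$ so that $\mu(G_0^c)\le\eta$ and
\begin{equation}\label{eq:prefix}
\sum_{C\in\cP_{n+j_0}}D_{e^{(h+\gamma/4)n}}(C)\le\eta\quad\text{for all }n\ge N.
\end{equation}

If $n\ge m/\delta$, then $\cP_{n+j_0}$ refines $\cW_n$. Every $w$ that meets $G_0$ has $\lambda(w)\ge e^{(h-\theta+\gamma)n}$. So $\Sigma_n\le3\eta$ for every labelling.

Now suppose that $N\le n<m/\delta$, and put $m'=\lfloor m/2\rfloor$. If $x$ is not simple, then a repeated input contains a block with coordinates $[km',(k+1)m')$, for some $k\le3/\delta+1$. Hence $R_{m'}(T^{km'}x)<m/\delta$. By \eqref{eq:SMB}, this has probability at most $\eta$ when $m$ is large. So the set $G$ of simple points in $G_0$ satisfies $\mu(G^c)\le2\eta$.

We apply Lemma~\ref{lem:second} with $M=e^{(h+\theta)n}$ and $L=\lceil e^{(h+\gamma/4)n+Hr}\rceil$. The words $\cP_n(x)$ and $v_j(x)$ determine $\cP_{n+j}(x)$. So the set in \eqref{eq:link} meets at most $n$ atoms $C$ of $\cP_{n+j}$. For each of them, the definition of $G_0$ gives
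\[
\mu(C\cap G)\le e^{-(h-\theta)(n+j)},\qquad e_y(C\cap G)\le e^{-(h-\theta)(n+j)}+1/L.
\]
Since $h-\theta-H\ge h/4$ and $j>\delta n$, condition \eqref{eq:link} holds with $\kappa=2ne^{-(h-\theta+h\delta/4)n}$. Then $nM\kappa e^{\theta n}\le2n^2e^{-h\delta n/8}$. Using \eqref{eq:prefix} and $\mu(G^c)\le2\eta$, we obtain
\begin{equation}\label{eq:case1}
\sum_{w\in\cW_n}d_L(w)\le9\eta+Z,\qquad\text{with $Z$ negligible}.
\end{equation}

It remains to compare $L$ with $\lambda(w)$. For $x\in G$ and $x'\in\cP_n(x)$, inequalities \eqref{eq:typical} and \eqref{eq:pair} give
\[
\p\big(q(x')=q(x),\ q(x)\text{ typical}\big)\le e^{-Hr+H\min(j(x,x'),r)+2\theta n}.
\]
We integrate over these pairs, using \eqref{eq:link} when $j(x,x')>j_0$. This gives
\begin{align*}
\int_G\E\big[\mu(\cW_n(x))\,\I_{q(x)\text{ typical}}\big]d\mu(x)
&\le e^{-Hr+2\theta n}\big(e^{-(h-\theta)n+Hj_0}+n\kappa\big)\\
&\le e^{-hn-Hr+\gamma n/4}.
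\end{align*}
By Markov's inequality, the atoms with $\mu(w)>e^{-hn-Hr+\gamma n/2}$ have total measure at most $2\eta$ plus a negligible quantity. All other atoms have $\lambda(w)\ge e^{\gamma n/5}L$. Now \eqref{eq:goal} follows from \eqref{eq:disc} and \eqref{eq:case1}.

\medskip\noindent\emph{Case 2: $h=0$.} Put $\theta=\min(\gamma,H)/100$ and $\gamma'=\theta/(H+\gamma)$. Write $H_k=H_\mu(\cP_k)$, so that $H_k=o(k)$. Choose $N$ such that, for $k\ge N$,
\begin{equation}\label{eq:N0}
H_k\le\eta\theta k/2,\qquad\sum_{B\in\cP_k}D_{e^{\theta k}}(B)\le\eta.
\end{equation}
Take $m\in\cM$ so large that $2H_m/(\eta\theta)\le m/4$, and that the quantities in RT and EQ, with exponent $\gamma'$, are at most $\eta$ at all lengths in $[m/2,2m]$.

We call the atoms of $\cP_{n+m}$ \emph{cells}, and write $C(x)=\cP_{n+m}(x)$. Each atom of $\cW_n$ is a union of cells. If $n>m$, then $\Sigma_n\le\eta$ by \eqref{eq:N0} with $k=n+m$.

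If $2H_m/(\eta\theta)\le n\le m$, then $H_{n+m}\le\eta\theta n$. So the cells of measure less than $e^{-\theta n}$ have total measure at most $\eta$. The other cells have $\mu(C)^{-1-\gamma'}\le e^{\gamma n}$, and EQ gives $\Sigma_n\le3\eta$.

We are left with $N\le n<2H_m/(\eta\theta)$. Then $n\le m/4$, and $\min(j,r)=n$ for all $j\in J$. The \emph{core} of $x$ is the word $I(x)=\cP_{m-n}(T^nx)$, which is contained in every input of $x$. Let $G_0$ be the set on which
\[
\mu(I(x))\le e^{\theta n}\mu(C(x)),\qquad R_{m-n}(T^nx)\ge\mu(I(x))^{-1+\gamma'},\qquad\mu(\cP_n(x))\ge e^{-\theta n}.
\]
The function $\log(\mu(I(x))/\mu(C(x)))$ is nonnegative and has mean $H_{m+n}-H_{m-n}\le2H_n$. So Markov's inequality and RT give $\mu(G_0^c)\le3\eta$.

If $x\in G_0$ and $\mu(C(x))<e^{-3\theta n}$, then the core does not recur within $e^{\theta n}>n$ steps, so $x$ is simple. A point that shares an input with $x$ contains the word $I(x)$ in one of $2n$ positions. For all other points we use \eqref{eq:pair} with $j(x,x')=0$. This yields
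\[
\E\big[\mu(\cW_n(x))\,\I_{q(x)\text{ typical}}\big]\le2n\mu(I(x))+e^{-Hn+\theta n}\le2ne^{\theta n}\big(\mu(C(x))+e^{-Hn}\big).
\]
Call $x$ \emph{light} if $x\in G_0$ and
\[
\mu(\cW_n(x))\le e^{3\theta n}\big(\mu(C(x))+e^{-Hn}\big).
\]
This inequality is trivial when $\mu(C(x))\ge e^{-3\theta n}$. So, by Markov's inequality, the set $F$ of points that are not light has measure at most $3\eta$ plus a negligible quantity.

Call a cell \emph{big} if $\mu(C)\ge e^{-(H+\gamma/4)n}$. Let $U$ be the union of the big cells, and put $G=G_0\setminus U$. We split each $w\in\cW_n$ into its intersections with $U$, with $G$ and with the remainder. The remainder contributes at most $6\eta$ to $\Sigma_n$.

A big cell satisfies $\mu(C)^{-1-\gamma'}\le e^{\theta n}/\mu(C)$. If it contains a light point, then the atom $w$ containing it has $\mu(w)\le2e^{(3\theta+\gamma/4)n}\mu(C)$, so $\lambda(w)\ge e^{\theta n}/\mu(C)$. By EQ, the set $U$ contributes at most $\eta+2\mu(F)$.

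For $G$, put $L=\lceil e^{(H+\gamma/2)n}\rceil$. If $w$ contains a light point of $G$, then $\mu(w)\le2e^{(3\theta-H)n}$, so $\lambda(w)\ge e^{\gamma n/5}L$. By \eqref{eq:disc}, the set $G$ contributes at most
\[
\sum_wd_L(w\cap G)+2e^{-\gamma n/5}+2\mu(F).
\]
We bound the sum by Lemma~\ref{lem:second}, with $j_0=0$ and $M=e^{\theta n}$. All points of $G$ are simple. Their cores have measure at most $e^{-(H+\gamma/4-\theta)n}$ and do not recur before time $e^{(H+\gamma/4-2\theta)n}$. The points of the set in \eqref{eq:link} have at most $n$ different cores. Hence \eqref{eq:link} holds with $\kappa=2ne^{-(\gamma/4-2\theta)n}$, and $nM\kappa e^{\theta n}$ is exponentially small. Finally, \eqref{eq:N0} and EQ give
\[
\sum_{B\in\cP_n}d_L(B\cap G)\le\sum_{B\in\cP_n}d_L(B)+\sum_{C\text{ big}}d_L(C)+2\mu(G_0^c)\le8\eta.
\]
Adding the three contributions proves \eqref{eq:goal}.
\end{proof}

\subsection{Thinning by independent noise}

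Now fix a labelling $\omega$ and a $\cP_s$-measurable map $(g_1,g_2):X\to\{0,1\}^2$. Let $(\xi'_t)$ and $(\xi''_t)$ be i.i.d.\ Bernoulli sequences with parameters $p',p''\in(0,1/2)$, independent of each other and of $x$. Consider the stationary process
\begin{equation}\label{eq:Y}
Y_t=\Big(\cP(T^tx),\ g_1(T^tx)+\omega(T^tx)+\xi''_t,\ g_2(T^tx)+\xi'_t\Big),
\end{equation}
with addition modulo $2$. Let $\cY$ be its time zero partition. In this subsection $\p$ and $\E$ refer to $x$ and the noise.

\begin{proposition}\label{prop:thinning}
Define $\Sigma_n$ with $\gamma=H(p')/4$. If $f$ is a test function supported in $[0,K]$, then
\[
\Delta_f(\cY_n)\le(K+1)\Sigma_{n+s}+o(1)\qquad(n\to\infty),
\]
where the error term is uniform in $m$ and $\omega$.
\end{proposition}

\begin{proof}
For a word $b$ of length $n$, let $A_t(b)$ be the event $Y_t\cdots Y_{t+n-1}=b$. Put
\[
\pi_b=\p(A_0(b)),\qquad G_b(x)=\p(A_0(b)\mid x),
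\]
and discard the words with $\pi_b=0$. With $\rho=1-p'$, we have $G_b\le\rho^n$ and $\pi_b\le\rho^n$. Moreover $G_b=\sum_{w\in\cW_{n+s}}\p(b\mid w)\I_w$.

\smallskip\noindent\emph{Step 1: equidistribution of $G_b$.} Consider the random pair $w=\cW_{n+s}(x)$ and $b=Y_0\cdots Y_{n-1}$. We claim that
\begin{equation}\label{eq:gain}
\p\big(\mu(w)<e^{2\gamma n}\pi_b\big)=o(1).
\end{equation}
By the law of large numbers, we may assume that the word $\xi'_0\cdots\xi'_{n-1}$ has probability at most $e^{-3\gamma n}$. This word and $w$ are both determined by $b$, the word $\xi''_0\cdots\xi''_{n-1}$ and the last $s$ symbols of $w$. Summing over these data bounds the remaining probability by $(2\#\cP)^s\sum_b\pi_be^{2\gamma n}e^{-3\gamma n}$. This proves \eqref{eq:gain}.

Put $L_b=\lceil e^{-\gamma n/2}/\pi_b\rceil$, so that $L_b\pi_b\to0$ uniformly in $b$. If $\mu(w)\ge e^{2\gamma n}\pi_b$ and $n\ge2s$, then $L_b\ge e^{\gamma(n+s)}/\mu(w)$. Hence
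\begin{equation}\label{eq:Gb}
\sum_bd_{L_b}(G_b)\le\sum_{w,b}\p(b\mid w)\,d_{L_b}(w)\le\Sigma_{n+s}+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: factorisation.} Let $\varphi=1-e^{-f}$. Put $V_t=\varphi(t\pi_b)\I_{A_t(b)}$ and $z_t=\E(V_t\mid x)=\varphi(t\pi_b)G_b(T^tx)$. These vanish for $t>K/\pi_b$. The Laplace functional to be estimated is $\E Q_0$, where $Q_t=\prod_{u>t}(1-V_u)$.

Given $x$, the variable $V_t$ is independent of $Q_{t+n-1}$. Also $0\le Q_{t+n-1}-Q_t\le\sum_{t<u<t+n}V_u$. Therefore
\[
\big|\E(Q_{t-1}\mid x)-(1-z_t)\E(Q_t\mid x)\big|\le\sum_{t<u<t+n}\big(\E(V_tV_u\mid x)+z_tz_u\big).
\]
We sum over $t\ge1$ and use $|\prod(1-z_t)-e^{-\sum z_t}|\le\sum z_t^2$. After integrating over $x$, we get
\[
\Big|\E Q_0-\int e^{-\sum_tz_t}\,d\mu\Big|\le\frac K{\pi_b}\sum_{0<j<n}\p(A_0(b)\cap A_j(b))+Kn\rho^n.
\]
For $j>0$, the equality $Y_0\cdots Y_{n-1}=Y_j\cdots Y_{j+n-1}$ determines $\xi'_j,\ldots,\xi'_{j+n-1}$ successively from $x$ and the earlier noise. So $\sum_b\p(A_0(b)\cap A_j(b))\le\rho^n$. The error above, averaged with the weights $\pi_b$, is thus at most $2Kn\rho^n$.

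\smallskip\noindent\emph{Step 3: the exponent.} Cut $\{1,2,\ldots\}$ into intervals of length $L_b$. On each interval, replace $\varphi(t\pi_b)$ by its value at the first point. Since $\varphi$ is uniformly continuous and $L_b\pi_b\to0$,
\[
\Big\|\sum_tz_t-\int_0^\infty\varphi(t)\,dt\Big\|_{L^1(\mu)}\le(K+1)\frac{d_{L_b}(G_b)}{\pi_b}+o(1),
\]
uniformly in $b$. Averaging with the weights $\pi_b$ and using \eqref{eq:Gb} completes the proof.
\end{proof}

\subsection{Removing the noise}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
We use two observations. First, for fixed $n$ and $f$, the number $\Delta_f(\cY_n)$ depends continuously on the law of a finite-alphabet stationary process, in the weak topology. Indeed, the term of a word with positive probability depends locally on finitely many coordinates, and the term of any word is at most its probability.

Second, as $m\to\infty$, the law of $(\cP(T^tx),\omega(T^tx))_t$ converges in probability to the law of the $\cP$-name together with an independent i.i.d.\ Bernoulli$(p)$ sequence. To see this, fix $n$. By aperiodicity, the $2n$ inputs of $x$ and $x'$ are all distinct on a set of pairs whose measure tends to one. So the measure of any given word of length $n$ has the correct limiting mean, and its variance tends to zero.

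Choose $p_k>0$ with $\sum_kp_k<\min(\varepsilon,1)/2$, and with $H(p_k)<h/2$ if $h>0$. Let $\tilde p_k\in(0,1/2)$ be the parameter of the sum modulo $2$ of independent Bernoulli variables with parameters $p_k,p_{k+2},p_{k+4},\ldots$.

We shall choose labellings $\omega^k$ of $\cP_{m_k}$, one after another. Given $\omega^1,\ldots,\omega^k$, define $g^k:X\to\{0,1\}^2$ as follows. Its first coordinate is the sum modulo $2$ of the $\omega^i$ with odd $i\le k$, and its second coordinate is the sum of those with even $i\le k$. Put $g^0=0$ and
\[
Y^k_t=\big(\cP(T^tx),\ g^k(T^tx)+\xi^k_t\big).
\]
Here $\xi^k$ is independent i.i.d.\ noise with independent coordinates. Its parameter is $\tilde p_{k+2}$ in the coordinate that receives $\omega^k$, and $\tilde p_{k+1}$ in the other one. Up to the order of the coordinates, $Y^k$ has the form \eqref{eq:Y}. Replacing $\omega^k(T^tx)$ by i.i.d.\ Bernoulli$(p_k)$ noise turns $Y^k$ into a process with the law of $Y^{k-1}$.

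Suppose that $\omega^1,\ldots,\omega^{k-1}$ have been chosen, and let $\omega^k$ be random with parameter $p_k$. Propositions~\ref{prop:labels} and~\ref{prop:thinning} give an integer $N_k>N_{k-1}$ (with $N_0=0$) such that, for all large $m_k\in\cM$, with probability at least $1/2$,
\begin{equation}\label{eq:large}
\Delta_{f_i}(\cY^k_n)\le1/k\qquad(i\le k,\ n\ge N_k).
\end{equation}
The integer $N_k$ does not depend on $m_k$. So, by the two observations, the following holds with probability tending to one as $m_k\to\infty$:
\begin{equation}\label{eq:small}
\mu(\omega^k=1)\le2p_k,\qquad\big|\Delta_{f_i}(\cY^k_n)-\Delta_{f_i}(\cY^{k-1}_n)\big|\le2^{-k}\quad(i\le k,\ n\le N_k).
\end{equation}
Fix $m_k$ and $\omega^k$ for which both \eqref{eq:large} and \eqref{eq:small} hold.

By the Borel--Cantelli lemma, $g^k$ converges almost everywhere to a map $(\I_{E_1},\I_{E_2})$, and $\mu(E_1),\mu(E_2)\le2\sum_kp_k<\varepsilon$. The noise parameters tend to zero. So $Y^k$ converges in law to the process of the partition $\cP'=\cP\vee\{E_1,E_1^c\}\vee\{E_2,E_2^c\}$. Let $N_k\le n<N_{k+1}$ and $i\le k$. Then \eqref{eq:large} at stage $k$ and \eqref{eq:small} at all later stages give
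\[
\Delta_{f_i}(\cP'_n)\le1/k+2^{-k}.
\]
Hence $\cP'$ is Poisson.
\end{proof}

\section{Clustering for induced and time-changed systems}

In this section we prove Theorem~\ref{thm:feldman}. We use Feldman's patterns \cite{F76}, with repetitions so long that an orbit stays within one pattern for far longer than the Kac time of the cylinders that identify it.

Let $M_j=2^{j+10}$. The $0$-words $w_{0,1},\ldots,w_{0,M_0}$ are distinct letters, and $\ell_0=1$. Given the $j$-words $w_{j,1},\ldots,w_{j,M_j}$, of common length $\ell_j$, put $\rho=\rho_j=M_j\lceil e^{\ell_j^9}\rceil$ and
\begin{equation}\label{eq:words}
w_{j+1,i}=\Big(w_{j,1}^{\rho^i}\,w_{j,2}^{\rho^i}\cdots w_{j,M_j}^{\rho^i}\Big)^{\rho^{M_{j+1}+1-i}},\qquad1\le i\le M_{j+1}.
\end{equation}
Powers denote repetition. These words have length $\ell_{j+1}=M_j\rho^{M_{j+1}+1}\ell_j$. We call a block $w_{j,b}^{\rho^i}$ in \eqref{eq:words} a \emph{run} with label $b$.

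Let $\lcs(u,v)$ be the length of a longest common subsequence of the words $u$ and $v$. The next lemma is a form of Feldman's estimate.

\begin{lemma}\label{lem:lcs}
If $i\ne i'$, and $u$ and $v$ are finite subwords of $w_{j,i}^\infty$ and $w_{j,i'}^\infty$, then
\[
\lcs(u,v)\le\frac{|u|+|v|}{100}+\ell_j.
\]
\end{lemma}

\begin{proof}
We prove the bound with $1/100$ replaced by $\kappa_j$, where $\kappa_0=0$ and $\kappa_{j+1}=\kappa_j+1/M_j+2/\rho_j$. Note that $\kappa_j\le3\cdot2^{-9}<1/100$. The case $j=0$ is clear.

Assume the bound at level $j$. Let $u$ and $v$ be subwords of $w_{j+1,i}^\infty$ and $w_{j+1,i'}^\infty$, with $i<i'$. The runs of $u$ have length $\lambda=\rho_j^i\ell_j$, and those of $v$ have length at least $\rho_j\lambda$. Fix an order preserving matching of equal letters. Group the matched pairs according to the run of $u$ and the run of $v$ in which they lie. There are at most $(|u|+|v|)/(\rho_j\ell_j)+4$ groups, and they occupy disjoint intervals in each word. By the inductive hypothesis, the groups whose two runs have different labels contain at most
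\[
\kappa_j(|u|+|v|)+(|u|+|v|)/\rho_j+4\ell_j
\]
pairs.

The letters of $u$ matched to one run of $v$ span an interval $U$, and these intervals are disjoint. At most $|U|/M_j+\lambda$ letters of $U$ lie in runs with a given label. The word $v$ meets at most $|v|/(\rho_j\lambda)+2$ runs. So the groups with equal labels contain at most $|u|/M_j+|v|/\rho_j+2\lambda$ pairs. Since $4\ell_j+2\lambda\le\ell_{j+1}$, the induction is complete.
\end{proof}

Let $Y$ be the compact space of two-sided sequences equipped, for every $j$, with a decomposition into $j$-words, the decompositions being nested as in \eqref{eq:words}. Let $S$ be the shift on $Y$. Every $(j+1)$-word contains all the $j$-words equally often. Hence $S$ is uniquely ergodic, and its invariant measure $\nu$ is non-atomic. The partition that records the $j$-word at the origin and the position within it has entropy rate at most $(\log M_j)/\ell_j$. These partitions increase to the full $\sigma$-algebra, so $S$ has zero entropy.

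Let $\beta_j(y)$ be the label of the $j$-word covering the origin, and put $t_j=\ell_j\lceil e^{\ell_j^8}\rceil$. Let $Y_j$ be the set of $y$ such that $\beta_j(S^ty)$ is constant for $0\le t\le t_j$. Since runs have length at least $\rho_j\ell_j$,
\begin{equation}\label{eq:types}
\nu(\beta_j=b)=1/M_j\to0,\qquad\nu(Y_j^c)\le t_j/(\rho_j\ell_j)\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:feldman}]
Put $\cN=\bigcup_j[\ell_j^2,\ell_j^4]$, which has upper density one. Let $\Phi$ and $c$ make $S$ a time-changed factor of $T$, and let $\cP$ be a generator of finite entropy. Write $c_n=\sum_{t<n}c\circ T^t$ and $\bar c=\int c\,d\mu$. We have $\bar c>0$, since otherwise $\Phi$ would be constant by ergodicity.

Let $g(x)$ be the word formed by the letters of $\Phi(x)$ in positions $[0,c(x))$. Then
\[
W_n(x):=g(x)g(Tx)\cdots g(T^{n-1}x)
\]
is the word formed by the letters of $\Phi(x)$ in positions $[0,c_n(x))$.

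Since $\cP$ generates and $c$ is integrable, there is a word-valued function $g'$, measurable with respect to $\bigvee_{|t|\le s}T^{-t}\cP$ for some $s$, such that
\[
\chi:=(|g|+|g'|)\I_{\{g\ne g'\}}\quad\text{satisfies}\quad\int\chi\,d\mu<\bar c/10.
\]
To obtain $g'$, replace the very long values of $g$ by the empty word and approximate the resulting function, which takes finitely many values.

Let $x$ and $z$ lie in the same atom of $\cP_n$. Then $g'(T^tx)=g'(T^tz)$ for $s\le t<n-s$. Keeping the times at which $g=g'$ on both orbits, we find that
\begin{equation}\label{eq:common}
\lcs(W_n(x),W_n(z))\ge\sum_{s\le t<n-s}\big(c(T^tx)-\chi(T^tx)-\chi(T^tz)\big).
\end{equation}
By the ergodic theorem, there are sets $\Gamma_n$ with $\mu(\Gamma_n)\to1$ on which
\[
c_n\le2\bar cn,\qquad\sum_{s\le t<n-s}c\circ T^t\ge0.9\,\bar cn,\qquad\sum_{t<n}\chi\circ T^t\le0.15\,\bar cn.
\]

Let $n\in[\ell_j^2,\ell_j^4]$ with $j$ large, and put $\Gamma=\Gamma_n\cap\Phi^{-1}Y_j$. By \eqref{eq:types} and absolute continuity, $\mu(\Gamma)\to1$. For $x\in\Gamma$ we have $c_n(x)\le t_j$, so $W_n(x)$ is a subword of $w_{j,b}^\infty$ with $b=\beta_j(\Phi x)$.

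Suppose that $x,z\in\Gamma$ lie in the same atom of $\cP_n$. By \eqref{eq:common}, $\lcs(W_n(x),W_n(z))\ge0.6\,\bar cn$. If the labels $\beta_j(\Phi x)$ and $\beta_j(\Phi z)$ were different, Lemma~\ref{lem:lcs} would bound this length by $0.04\,\bar cn+\sqrt n$. So the labels are equal.

We can therefore apply Lemma~\ref{lem:criterion} with $L=\lfloor e^{n^2}\rfloor$ and
\[
\Pi=\{(x,y):\beta_j(\Phi T^ty)=\beta_j(\Phi x)\text{ for some }1\le t\le L\}.
\]
If $\Phi y\in Y_j$ and $c_L(y)\le t_j$, then $\beta_j(\Phi T^ty)$ is constant for $0\le t\le L$. Markov's inequality gives $\mu(c_L>t_j)\le\bar c/\ell_j$. Hence
\[
(\mu\times\mu)(\Pi)\le\mu(\Phi^{-1}Y_j^c)+\frac{\bar c}{\ell_j}+\max_b\mu(\beta_j\circ\Phi=b).
\]
This tends to zero, by \eqref{eq:types} and absolute continuity. The other two terms in Lemma~\ref{lem:criterion} also tend to zero, so $\cP$ clusters along $\cN$.
\end{proof}

\end{document}
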